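\documentclass[12pt]{amsart}
\usepackage[scale=.84]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title[Martin boundaries of branching populations]{Martin boundaries of continuous-state branching populations and of their ancestral lineages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all non-negative space-time harmonic functions of a continuous-state branching process (CSBP) satisfying Grey's condition, with no moment or regularity assumption on the branching mechanism. In the critical case the minimal functions are $1$, $x$ and a family $e^{-\theta t}h_\theta(x)$. A given $\theta$ occurs if and only if the L\'evy measure integrates an explicit function of the form $x^pe^{c\sqrt x}$ at infinity. In the subcritical case, to which the supercritical case reduces, there are two functions that are always present and at most one orbit of the time shift. One further function appears exactly when an $L\log L$ condition fails while the corresponding mean is finite. Through Siegmund duality, this classifies the laws of ancestral lineages coming from the infinitely distant future. We also show that the limit variable and the invariant functions found by Foucart and M\"ohle generate all exponentially integrable harmonic functions of the ancestral lineage process. The main step is a general result on pure birth chains with arbitrary non-negative weights.
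\end{abstract}

\maketitle

\section{Introduction}

A continuous-state branching process (CSBP) describes the size of a population in which disjoint groups of individuals evolve independently. Bertoin and Le Gall \cite{BLG} realised all CSBPs with a given branching mechanism $\Psi$ on one probability space, as a flow of subordinators. Foucart, Ma and Mallein \cite{FMM} inverted this flow. The inverse $\hat X_t(x)$ is the ancestor, $t$ units of time ago, of the individual $x$ alive today. For subcritical $\Psi$, Foucart and M\"ohle \cite{FM} proved that $\hat X_t$, suitably normalised, converges almost surely to an inverse subordinator. Their tool is a family of martingales $e^{-\theta t}f_\theta(\hat X_t)$, obtained by Siegmund duality from $\theta$-invariant measures of the CSBP. They point out that no general method is available for finding the invariant functions of a process with jumps.

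This raises the problem of finding \emph{all} long-term behaviours of the model, in both directions of time. In precise terms, one asks for all functions $h\ge0$ such that $h(t,X_t)$ is a martingale, and likewise for $\hat X$. The extreme ones form the minimal space-time Martin boundary. The corresponding Doob transforms are the pure ways of conditioning the population on its remote future, or a lineage on its remote past.

For Galton--Watson chains the forward problem goes back to Kesten, Ney and Spitzer \cite{KNS} and Athreya and Ney \cite[Chapter II]{AN}. Supercritical chains with finite mean were studied by Lootgieter \cite{Lo}; see also Abraham and Delmas \cite{AD}. There the harmonic functions are built from the density of the Seneta--Heyde limit. Overbeck \cite{Ov} solved the problem for Feller's diffusion, and Abraham, Bouaziz and Delmas \cite{ABD} treated geometric offspring laws. Both works use explicit transition probabilities. To our knowledge, the boundary of a critical branching process has been determined only in such explicit cases, and that of a CSBP with jumps has not been determined. The entrance boundary is better understood, because generating functions apply to it directly; see Alsmeyer and R\"osler \cite{AR} and Maillard \cite{Ma}.

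We solve the forward problem for every CSBP that satisfies Grey's condition. At criticality the answer is not universal, even when all moments are finite. A continuum of boundary points exists if and only if the L\'evy measure integrates $e^{c\sqrt x}$ at infinity for some $c>0$, and we give the exact range of its parameter. Away from criticality we cover mechanisms without exponential moments, with infinite mean, and with explosion. No local limit theorem is used.

Several classical ideas enter the proof. The Taylor coefficients of a harmonic function are harmonic for a pure birth chain, which is a formal version of the prolific backbone of \cite{BFM}. At criticality they are completely monotone in time, as are positive ancient solutions of the heat equation \cite{LZ}. We then compare a path with its translate, as in the theorem of Choquet and Deny \cite{CD}; away from criticality, Lamperti's time change makes up for the lack of translation invariance. The last step depends on whether one family overwhelms the others, a dichotomy studied for unconditioned CSBPs by Duquesne and Labb\'e \cite{DL}.

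Section \ref{background} fixes the notation and recalls what we need from \cite{FMM,FM}. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. The general statements on pure birth chains are Theorems \ref{chain0} and \ref{chain1}.

\section{Background on CSBPs, ancestral lineages and harmonic functions}\label{background}

We consider a non-linear branching mechanism
\[
\Psi(q)=\gamma q+\frac{\sigma^2}{2}q^2+\int_0^\infty(e^{-qx}-1+qx)\,\pi(\dd x),
\qquad \gamma\ge0,\quad \int_0^\infty (x\wedge x^2)\,\pi(\dd x)<\infty .
\]
It is critical if $\gamma=0$ and subcritical if $\gamma>0$. The CSBP started from $x$ satisfies
\begin{equation}\label{cumulant}
\E[e^{-qX_t(x)}]=e^{-xv_t(q)},\qquad \partial_tv_t(q)=-\Psi(v_t(q)),\qquad v_0(q)=q .
\end{equation}
Grey's condition \cite{Gr} is
\begin{equation}\label{grey}
\int^\infty\frac{\dd q}{\Psi(q)}<\infty .
\end{equation}
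Under \eqref{grey} and for $t>0$, the process $x\mapsto X_t(x)$ is compound Poisson. Its L\'evy measure $\ell_t$ has mass $v_t(\infty)$, which decreases to $0$ as $t\to\infty$; see \cite[Chapter 3]{Li}.

A function $h:[0,\infty)^2\to[0,\infty)$, Borel in $x$, is \emph{harmonic} if
\[
h(t,x)=\E[h(u,X_{u-t}(x))]\qquad\text{for all } 0\le t\le u,\ x\ge0 .
\]
It is \emph{minimal} if it is non-zero and every harmonic function below it is a multiple of it.

Supercritical mechanisms need no separate treatment. Suppose that $\Psi$ satisfies \eqref{grey} and has largest root $\rho>0$, and allow infinite mean and explosion, with the convention $h(t,\infty)=0$. By \eqref{cumulant}, $h$ is harmonic for $\Psi$ if and only if $e^{\rho x}h(t,x)$ is harmonic for the subcritical mechanism $\Psi(\rho+\cdot)$.

We shall use the extension of $\Psi$ to the negative half-line, with values in $(-\infty,\infty]$:
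\begin{equation}\label{psi}
\psi(z):=\Psi(-z)=z\,(b(z)-\gamma),\qquad b(z):=\sum_{i\ge1}b_iz^i,\qquad b_i:=\frac{m_{i+1}}{(i+1)!},\qquad z\ge0 .
\end{equation}
Here $m_2:=\sigma^2+\int x^2\pi(\dd x)$ and $m_n:=\int x^n\pi(\dd x)$ for $n\ge3$.

Let $(X_{s,t})$ be the flow of subordinators of \cite{BLG}, and set $\hat X_t(x):=\inf\{y:X_{-t,0}(y)>x\}$. By \cite{FMM} (see also \cite[Section 2]{FM}), $\hat X$ is a Markov process on $(0,\infty)$, whose semigroup we denote by $(\hat P_t)$, and
\begin{equation}\label{dual}
\PP(\hat X_t(x)<y)=\PP(x<X_t(y)),\qquad \hat X_t(\mathbf e_q)\overset{d}{=}\mathbf e_{v_t(q)} ,
\end{equation}
where $\mathbf e_q$ is an independent exponential variable with parameter $q$.

Fix $\lambda>0$ and put $A(q):=\int_\lambda^q\dd u/\Psi(u)$. For $\theta\ge0$ the function $e^{-\theta A}$ is completely monotone. We write $f_\theta$ for the distribution function of the associated measure; this is the $\theta$-invariant function of \cite{FM}. When $\gamma>0$, it is shown in \cite{FM} that $\kappa:=e^{\gamma A}$ is the Laplace exponent of a drift-free subordinator $W^\lambda$, and that $v_t(\lambda)\hat X_t(x)$ converges almost surely to its inverse $\hat W^\lambda(x)$. If $\bar\nu$ is the tail of the L\'evy measure of $W^\lambda$, the density of $\hat W^\lambda(x)$ is
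\[
g_x(w):=\int_{[0,x)}\bar\nu(x-y)\,\PP(W^\lambda(w)\in\dd y),\qquad w\ge0 .
\]
We only use these functions through their Laplace transforms,
\begin{equation}\label{transforms}
\int_0^\infty qe^{-qx}f_\theta(x)\,\dd x=e^{-\theta A(q)},\qquad
\int_0^\infty qe^{-qx}g_x(w)\,\dd x=\kappa(q)e^{-w\kappa(q)} .
\end{equation}

\section{Results}\label{results}

We begin with the critical case. If $m_3<\infty$, set
\[
\omega_\theta(x):=x^{\frac14-\frac{\theta m_3}{3m_2^2}}\exp\Big(\sqrt{8\theta x/m_2}\Big),
\qquad
\Theta:=\Big\{\theta>0:\int_1^\infty\omega_\theta(x)\,\pi(\dd x)<\infty\Big\}.
\]
If $m_3=\infty$, set $\Theta:=\emptyset$. Thus $\Theta$ is either empty or an interval with left endpoint $0$.

\begin{theorem}\label{critical}
Assume $\gamma=0$ and \eqref{grey}. Up to constant factors, the minimal harmonic functions are
\[
1,\qquad x,\qquad\text{and}\qquad e^{-\theta t}h_\theta(x)\quad(\theta\in\Theta),
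\]
with exactly one function $h_\theta$ for each $\theta\in\Theta$. It is entire, has non-negative Taylor coefficients, and can be normalised by $h_\theta(0)=0$, $h_\theta'(0)=1$. The ratio $h_\theta(x)/\omega_\theta(x)$ has a positive finite limit as $x\to\infty$. Every harmonic function can be written uniquely as
\[
h(t,x)=\alpha_0+\alpha_1x+\int_\Theta e^{-\theta t}h_\theta(x)\,m(\dd\theta),
\]
where $\alpha_0,\alpha_1\ge0$ and $m$ is a finite measure.
\end{theorem}

The function $x$ gives the process conditioned on non-extinction \cite{La}. For $\theta$ in the interior of $\Theta$, the Doob transform by $e^{-\theta t}h_\theta$ grows along a parabola: $X_t/t^2\to m_2\theta/2$ almost surely. Indeed, for each $\theta'\in\Theta$ the process $e^{(\theta-\theta')t}(h_{\theta'}/h_\theta)(X_t)$ is a non-negative martingale under this law, so its paths are bounded. It remains to let $\theta'$ tend to $\theta$ from both sides.

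\begin{example}
\begin{itemize}
\item[i)] For $\Psi(q)=q^2$ one has $\Theta=(0,\infty)$ and $h_\theta(x)=\sqrt{x/\theta}\,I_1(2\sqrt{\theta x})$. This is the case treated in \cite{Ov}.
\item[ii)] Let $\Psi(q)=q^\alpha$ with $1<\alpha<2$, or let $\sigma>0$ and $\pi(\dd x)=e^{-x^{1/3}}\dd x$. Then the only harmonic functions are $\alpha_0+\alpha_1x$.
\item[iii)] Let $\sigma>0$ and $\pi(\dd x)=x^{-p}e^{-\sqrt x}\one_{\{x>1\}}\dd x$. Then $\Theta$ has right endpoint $m_2/8$, and contains it if and only if $p>\frac54-\frac{m_3}{24m_2}$.
\end{itemize}
\end{example}

In the subcritical case the relevant condition is
\begin{equation}\label{root}
\text{there is }\eta>0\text{ such that }\psi(\eta)=0\text{ and }\int_{\eta/2}^{\eta}\frac{\dd z}{|\psi(z)|}=\infty .
\end{equation}
It says that $X$ is obtained by conditioning a non-explosive supercritical CSBP on extinction. Under \eqref{root}, put $\mu:=\psi'(\eta-)\in(0,\infty]$ and define $(z_t,t\in\R)$ by
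\begin{equation}\label{orbit}
\dot z_t=-\psi(z_t),\qquad z_0=\eta/2 .
\end{equation}
This function increases from $0$ to $\eta$. When $\mu<\infty$, we shall see that there is a compound Poisson process $Z$ with $\E[\exp(-e^{-\mu t}Z(x))]=e^{-x(\eta-z_t)}$, and that $Z(x)$ has a continuous density $\rho_x$ on $(0,\infty)$. It is the Seneta--Heyde limit of the supercritical process. Define, for $t\in\R$,
\[
h_*(t,x):=
\begin{cases}
e^{\eta x+\mu t}\rho_x(e^{\mu t})&\text{if }\mu<\infty,\\
|\psi(z_t)|\,x\,e^{xz_t}&\text{if }\mu=\infty.
\end{cases}
\]

\begin{theorem}\label{subcritical}
Assume $\gamma>0$ and \eqref{grey}. Up to constant factors, the minimal harmonic functions are exactly the following.
\begin{itemize}
\item[i)] In all cases, $1$ and $e^{\gamma t}x$.
\item[ii)] If \eqref{root} holds, the translates $h_*(t+u,x)$, $u\in\R$.
\item[iii)] If \eqref{root} holds, $\mu<\infty$ and $\int_1^\infty x\log x\;e^{\eta x}\,\pi(\dd x)=\infty$, the function $xe^{\eta x-\mu t}$.
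\end{itemize}
Every harmonic function is a mixture of these, and the mixing measure is unique.
\end{theorem}

For $\mu<\infty$, the family ii) is the continuous counterpart of the one known for Galton--Watson chains \cite{AN,Lo}. The content of the theorem is that the list is complete for every $\Psi$.

\begin{example}
Condition \eqref{root} fails for $\Psi(q)=q+q^\alpha$ with $1<\alpha<2$, because there is no root. It fails for $\Psi(q)=(1+q)^2-(1+q)^{1/2}$, because the integral converges. In both cases the only harmonic functions are $\alpha_0+\alpha_1e^{\gamma t}x$. For $\Psi(q)=(1+q)(q+\log(1+q))$, condition \eqref{root} holds with $\eta=1$ and $\mu=\infty$.
\end{example}

\begin{remark}
Grey's condition cannot be dropped. Without it $v_t$ is a bijection of $(0,\infty)$, and $\exp(-xv_t^{-1}(q))$ is a harmonic function that decreases in $x$. Note also that the theorems describe the minimal boundary. We do not study the convergence of the process conditioned on $X_T=x_T$ along a prescribed curve $T\mapsto x_T$.
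\end{remark}

We now come back to the lineages. An \emph{eternal law} of $\hat X$ is a family $(\nu_t,t\le0)$ of measures on $(0,\infty)$, finite on bounded sets, such that $\nu_s\hat P_{t-s}=\nu_t$ for $s\le t\le0$. It describes the ancestors of an individual who lives infinitely far in the future. The next result is a counterpart of \cite[Theorem 4.1]{FM} with the roles of $X$ and $\hat X$ exchanged.

\begin{corollary}\label{eternal}
Assume \eqref{grey}. The formula $h(t,x)=\nu_{-t}((0,x))$ is a bijection between eternal laws and harmonic functions that vanish at $x=0$. Hence Theorems \ref{critical} and \ref{subcritical} list all eternal laws. In particular, if $\gamma=0$, a non-zero measure $\nu$ that is finite on bounded sets and satisfies $\nu\hat P_t=e^{\theta t}\nu$ for all $t$ exists if and only if $\theta\in\{0\}\cup\Theta$. It is then unique up to a constant.
\end{corollary}

Our last result says that the objects found in \cite{FM} account for all the behaviours of a lineage in the remote past. Grey's condition is not needed.

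\begin{theorem}\label{lineage}
Let $\hat h\ge0$ be a Borel function on $[0,\infty)\times(0,\infty)$ with $\E[\hat h(0,\mathbf e_\lambda)]<\infty$. Then $\hat h(t,\cdot)=\hat P_{u-t}\hat h(u,\cdot)$ almost everywhere for all $t\le u$ if and only if there is a finite measure $m$ on $[0,\infty)$ such that, for every $t$ and almost every $x$,
\[
\hat h(t,x)=
\begin{cases}
\int e^{w+\gamma t}\,g_x(we^{\gamma t})\,m(\dd w)&\text{if }\gamma>0,\\[2pt]
\int e^{-\theta t}f_\theta(x)\,m(\dd\theta)&\text{if }\gamma=0 .
\end{cases}
\]
The measure $m$ is unique.
\end{theorem}

\section{Proofs}\label{proofs}

Section \ref{general} classifies the harmonic functions of a pure birth chain with arbitrary weights. It does not refer to CSBPs. In Section \ref{application} we show that the Taylor coefficients of a harmonic function of $X$ are harmonic for such a chain, and we deduce Theorems \ref{critical} and \ref{subcritical}. Theorem \ref{lineage} is proved last, by an independent argument. The letter $C$ denotes positive constants whose value may change.

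\subsection{Harmonic functions of weighted pure birth chains}\label{general}

Let $\gamma\ge0$, and let $b_1>0$ and $b_2,b_3,\ldots\ge0$ be arbitrary finite numbers. Define $b(z)$ and $\psi(z)=z(b(z)-\gamma)$ as in \eqref{psi}. On $\N=\{1,2,\ldots\}$ consider the upper triangular matrix
\[
\cL(k,k)=-\gamma k,\qquad \cL(k,k+i)=kb_i .
\]
The entries of $p_t:=e^{t\cL}$ are finite, and $p_t(k,n)>0$ for $t>0$ and $n\ge k$. In this section, a function $c:[0,\infty)\times\N\to[0,\infty)$ is called harmonic if $c(t,\cdot)=p_{u-t}c(u,\cdot)$ for all $t\le u$.

Consider a non-decreasing path $K$ started from $k$ at time $t$. Denote its jump times by $T_1<T_2<\cdots$, its successive values by $k=S_0<S_1<\cdots$, its steps by $\xi_j=S_j-S_{j-1}$, and its holding times by $\tau_j=T_{j+1}-T_j$, where $T_0=t$. Give the restriction of the path to $[t,u]$ the weight
\begin{equation}\label{weight}
\exp\Big(-\gamma\int_t^uK_r\,\dd r\Big)\prod_{j\ge1:\,T_j\le u}S_{j-1}\,b_{\xi_j}\,\dd T_j .
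\end{equation}
Then $p_{u-t}(k,n)$ is the total weight of the paths ending at $n$. Splitting at the first jump shows that a harmonic function $c$ is locally absolutely continuous in $t$, that $\partial_tc=-\cL c$ almost everywhere, and that
\begin{equation}\label{firstjump}
c(t,k)\ge kb_1\int_0^\infty e^{-\gamma ku}c(t+u,k+1)\,\dd u .
\end{equation}

Suppose that $c>0$. Multiplying \eqref{weight} by $c(u,K_u)/c(t,k)$ gives a consistent family of probability measures, and so the law $P^c_{t,k}$ of a non-explosive Markov process. Under this law, $(c'/c)(u,K_u)$ is a non-negative martingale for every harmonic $c'$. We use two standard facts of Martin boundary theory \cite{Dy}, applied to the space-time chain observed at integer times.
\begin{itemize}
\item[(M1)] Every harmonic function is a mixture of minimal ones. Once a normalisation of the minimal functions is fixed, the mixing measure is unique.
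\item[(M2)] If $c>0$ is minimal, every tail event has the same probability under all the laws $P^c_{t,k}$, and this probability is $0$ or $1$.
\end{itemize}

\begin{lemma}\label{support}
A harmonic function that vanishes at some point is a multiple of $c_\circ(t,k):=e^{\gamma t}\one_{\{k=1\}}$.
\end{lemma}

\begin{proof}
If $c(t_0,k_0)=0$, then $c(t,n)=0$ for $n\ge k_0$ and $t>t_0$. By harmonicity the same holds for all $t$. Suppose that $c\ne0$, and let $k$ be the largest integer with $c(\cdot,k)\ne0$. Then $c(t,k)=Ce^{\gamma kt}$. If $k\ge2$, inequality \eqref{firstjump} gives $c(0,k-1)=\infty$. Hence $k=1$.
\end{proof}

\begin{theorem}\label{chain0}
Let $\gamma=0$. For $\theta>0$ put $a=\theta/b_1$ and $\beta=b_2\theta/b_1^2$. The equation $\cL c=\theta c$ has a non-zero solution $c:\N\to[0,\infty)$ if and only if
\begin{equation}\label{series}
\sum_{i\ge1}\frac{b_i\,a^i\,i^{-\beta}}{i!}<\infty .
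\end{equation}
There is then a unique solution $c_\theta$ with $c_\theta(1)=1$, and $c_\theta(k)\sim Ca^kk^{-\beta}/(k-1)!$. Every harmonic function can be written uniquely as $\alpha c_\circ+\int e^{-\theta t}c_\theta\,m(\dd\theta)$, where $\alpha\ge0$ and $m$ is a finite measure carried by the $\theta$ that satisfy \eqref{series}.
\end{theorem}

\begin{proof}
\emph{Step 1: separation of variables.} The entries of $\cL$ are non-negative, and
\[
c(t,\cdot)=\sum_{n\ge0}\frac{(u-t)^n}{n!}\,\cL^nc(u,\cdot),\qquad t\le u .
\]
Hence each $c(\cdot,k)$ is completely monotone. By Bernstein's theorem, $c(t,k)=\int e^{-\theta t}M_k(\dd\theta)$ for a finite measure $M_k$ on $[0,\infty)$. The equation $\partial_tc=-\cL c$ becomes $\theta M_k(\dd\theta)=k\sum_ib_iM_{k+i}(\dd\theta)$. Since $b_1>0$, each $M_k$ has a density $c_\theta(k)$ with respect to $M_1$, and $\cL c_\theta=\theta c_\theta$ for $M_1$-almost every $\theta$. For $\theta=0$ this forces $c_0=\one_{\{k=1\}}$. The measure $M_1$ is determined by $c(\cdot,1)$. Conversely, $e^{-\theta t}c_\theta$ is harmonic for every non-negative eigenvector $c_\theta$.

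It remains to study the eigenvectors for $\theta>0$. They are strictly positive by Lemma \ref{support}. Write $c(k)=a^kd(k)/(k-1)!$. The equation becomes $d=Qd$, where
\[
Q(k,k+i)=\beta_i\,\frac{k!}{(k+i-1)!},\qquad \beta_i:=\frac{b_ia^i}{\theta},\qquad \beta_1=1,\quad\beta_2=\beta .
\]
In particular $d$ is non-increasing.

\emph{Step 2: every solution satisfies $d(k)=e^{-o(k)}$.} Let $(S_n)$ be the Markov chain started from $1$ with transition probabilities $Q(k,k')d(k')/d(k)$, and let $\xi_j$ be its steps. The probability of a unit step from $k$ is $r(k):=d(k+1)/d(k)$. Translating a path of $n$ steps by $l\ge1$ multiplies its $Q$-weight by
\[
\Pi^l_n:=\prod_{j=1}^n\prod_{i=1}^l\Big(1-\frac{\xi_j-1}{S_j-1+i}\Big).
\]
Therefore $N^l_n:=\Pi_n^l\,d(S_n+l)/d(S_n)$ is a martingale with values in $[0,1]$ and mean $d(1+l)/d(1)$. The event $B:=\{N^1_\infty>0\}$ thus has positive probability. On $B$ we have $\sum_j(\xi_j-1)/S_j<\infty$, and $r(S_n)$ converges.

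The series $\sum_j\xi_j/S_j$ always diverges, because $\prod_{j\le n}(1-\xi_j/S_j)=1/S_n$. So on $B$,
\begin{equation}\label{sparse}
\sum_j\frac1{S_{j-1}}=\infty,\qquad \sum_j\frac{\one_{\{\xi_j\ge2\}}}{S_{j-1}}<\infty .
\end{equation}
A series of adapted variables with values in $[0,1]$ converges if and only if the series of their conditional means converges. Hence $\sum_j(1-r(S_j))/S_j<\infty$ on $B$, and the limit of $r(S_n)$ equals $1$.

By \eqref{sparse}, on $B$ there are infinitely many $n$ that are followed by $l$ unit steps. Along them, $d(S_n+l)/d(S_n)=r(S_n)\cdots r(S_{n+l-1})\to1$. Thus $N^l_\infty=\Pi^l_\infty$ on $B$, and
\[
d(1+l)\ge d(1)\,\E[\Pi^l_\infty;B].
\]
On $B$, the sum $\sum_j\log\big(1-\frac{\xi_j-1}{S_j-1+i}\big)$ tends to $0$ as $i\to\infty$, by dominated convergence. So $\log\Pi^l_\infty=o(l)$ on $B$. For each $\varepsilon>0$ and all large $l$, the last expectation is therefore at least $e^{-\varepsilon l}\PP(B)/2$.

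\emph{Step 3: asymptotics and uniqueness.} The equation at $k=1$ reads
\begin{equation}\label{kone}
\sum_{i\ge1}\frac{\beta_i}{i!}\,d(1+i)=d(1)<\infty .
\end{equation}
With Step 2, this gives $\beta_i/i!\le C(3/2)^i$. Observe that
\[
Q(k,k+i)=\frac{\beta_i}{i!}\cdot\frac{k+i}{\binom{k+i}{i}}=\frac{\beta_i}{i!}\cdot\frac{k}{\binom{k+i-1}{k-1}} .
\]
For $3\le i\le k$ we have $\binom{k+i}{i}\ge2^{i-3}k^3/6$, so $\sum_{3\le i\le k}Q(k,k+i)=O(k^{-2})$. For $i>k$ we have $\binom{k+i-1}{k-1}\ge2^{k-1}$ and $d(k+i)\le d(1+i)$. So \eqref{kone} gives $\sum_{i>k}Q(k,k+i)d(k+i)\le Ck2^{-k}$. Using Step 2 again,
\begin{equation}\label{rest}
\sum_{i\ge3}Q(k,k+i)\,d(k+i)=O(k^{-2})\,d(k).
\end{equation}
The equation $d=Qd$ now reads $1=r(k)+\frac{\beta}{k+1}r(k)r(k+1)+O(k^{-2})$. It follows that $r(k)=1-\beta/k+O(k^{-2})$, and so $d(k)\sim Ck^{-\beta}$. Then \eqref{kone} yields \eqref{series}. If $d'$ is another solution, $d'/d$ is a bounded harmonic function of the chain $S$ and has a limit at infinity. Hence it is constant.

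\emph{Step 4: existence.} Assume \eqref{series} and let $d_0(k)=k^{-\beta}$. The proof of \eqref{rest} used only that $d$ is non-increasing, that $d(k)=e^{-o(k)}$, and that the series in \eqref{kone} converges. It therefore applies to $d_0$, and gives $Qd_0(k)=(1+\varepsilon_k)d_0(k)$ with $-1<\varepsilon_k=O(k^{-2})$. Let $S$ be the chain with transition probabilities $Q(k,k')d_0(k')/Qd_0(k)$. Then $d(k):=d_0(k)\,\E_k\big[\prod_{j\ge0}(1+\varepsilon_{S_j})\big]$ is positive and finite, and solves $d=Qd$.
\end{proof}

From now on $\gamma>0$. Suppose for the moment that \eqref{root} holds, and define $\mu$ and $z_t$ as in Section \ref{results}. The numbers $b_i\eta^i$ add up to $\gamma$. Let $P_{t,k}$, with expectation $E_{t,k}$, be the law of the branching process that starts from $k$ at time $t$ and jumps from $n$ to $n+i$ at rate $nb_i\eta^i$. The integral in \eqref{root} is the classical criterion for this process not to explode, and $\mu$ is its Malthusian parameter \cite[Chapter III]{AN}. Its generating functions show that $\eta^k$ and $z_{t+u}^k$ are harmonic, and hence so is $\partial_tz_t^k$.

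If $\mu<\infty$, put $n_t:=1/\log(\eta/z_t)$, so that $n_{t+u}/n_t\to e^{\mu u}$. The bounded martingales $(z_{t+u}/\eta)^{K_t}$ show that $K_t/n_t$ converges almost surely to a variable $\zeta$ with
\begin{equation}\label{zeta}
E_{t,k}[\exp(-e^{-\mu u}\zeta)]=(z_{t+u}/\eta)^k,\qquad u\in\R .
\end{equation}
Letting $u\to\pm\infty$ gives $0<\zeta<\infty$. By the branching property, $\zeta$ is unbounded. Conditioning on the first two jumps shows that $\mu^{-1}\log\zeta$ has under $P_{0,k}$ a continuous density $\varrho(\cdot,k)\le\gamma k$. Under $P_{t,k}$ its density is $\varrho(t+\cdot,k)$. By the Markov property and dominated convergence, $\eta^k\varrho(t,k)$ satisfies the harmonicity relation for all real times. Set
\[
c_*(t,k):=\begin{cases}\eta^k\varrho(t,k)&\text{if }\mu<\infty,\\ \partial_tz_t^k&\text{if }\mu=\infty,\end{cases}
\qquad\text{and}\qquad c_\bullet(t,k):=k\eta^ke^{-\mu t}\quad\text{if }\mu<\infty .
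\]

\begin{theorem}\label{chain1}
Let $\gamma>0$. Up to constant factors, the minimal harmonic functions are: $c_\circ$; the translates $c_*(\cdot+u,\cdot)$, $u\in\R$, if \eqref{root} holds; and $c_\bullet$, if \eqref{root} holds, $\mu<\infty$ and $\sum_ib_i\eta^i\,i\log i=\infty$.
\end{theorem}

The proof takes three lemmas. By rescaling time we assume $\gamma=1$. Fix a minimal harmonic function $c$ that is not a multiple of $c_\circ$; we do not assume \eqref{root}. By Lemma \ref{support}, $c>0$. For $t\ge1$ we have $c(0,1)\ge e^{-(t-1)}p_1(1,k)c(t,k)$, so
\begin{equation}\label{growth}
c(t,k)\le C_ke^t .
\end{equation}
It follows that under $P^c_{t,2}$ the path never stays forever at one level. By (M2), $K\to\infty$ almost surely under every $P^c_{t,k}$.

We smooth $c$ in time. Let $\cR f(t,k):=\int_0^\infty e^{-2u}f(t+u,k)\,\dd u$, and put
\[
H:=\cR\cR c,\qquad G:=\cR c+H .
\]
These functions are finite and harmonic, and satisfy \eqref{growth}. Each $F\in\{G,H\}$ is of the form $\cR f$ with $f$ harmonic. Thus $\partial_tF=2F-f$, and
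\begin{equation}\label{timereg}
F(t+u,k)\le e^{2u}F(t,k)\quad(u\ge0),\qquad |\partial_tH|\le2G .
\end{equation}
Moreover, with $w_H(u)=ue^{-2u}$ and $w_G(u)=(1+u)e^{-2u}$,
\begin{equation}\label{mixture}
F(t,k)\,P^F_{t,k}=\int_0^\infty w_F(u)\,c(t+u,k)\,P^c_{t+u,k}(K_{u+\cdot}\in\cdot\,)\,\dd u .
\end{equation}

\begin{lemma}[Harnack inequalities]\label{harnack}
There is $s>0$ with $b(s)\le1$ such that, for $t\ge0$, $k\ge3$ and $F\in\{G,H\}$,
\begin{equation}\label{har}
sF(t,k)\le\frac{k}{k-2}F(t,k+1),\qquad |sH(t,k)-H(t,k+1)|\le\frac{2}{k-2}\,G(t,k+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $r(t,k):=F(t,k+1)/F(t,k)$ and $r_n:=r(T_n,S_n)$. Write $\mathsf E_{t,k}$ for integration over the first $n$ steps and holding times, with weight $\prod_{j<n}b_{\xi_{j+1}}S_je^{-S_j\tau_j}\dd\tau_j$. The law $P^F_{t,k}$ has density $F(T_n,S_n)/F(t,k)$ with respect to it.

Raise a path by one unit and multiply each $\tau_j$ by $S_j/(S_j+1)$. This operation preserves the weight. Hence
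\begin{equation}\label{lamperti}
F(t,k)\,E^F_{t,k}[r_n]=\mathsf E_{t,k+1}\big[F(T_n+D_n,S_n)\big],\qquad D_n:=\sum_{j<n}\frac{\tau_j}{S_j-1}.
\end{equation}
Under $P^F$, the probability of holding at level $l+1$ from time $u$ to time $u+\tau$ is
\[
e^{-(l+1)\tau}F(u+\tau,l+1)/F(u,l+1)\le e^{-(l-1)\tau},
\]
by \eqref{timereg}. So the holding time $\tau$ at that level satisfies $E[e^{2\tau/l}\mid\text{past}]\le\frac{l(l-1)}{(l-2)(l+1)}$. Each level is visited at most once, and therefore
\begin{equation}\label{delay}
E^F_{t,k+1}[e^{2D_n}]\le\prod_{l\ge k}\frac{l(l-1)}{(l-2)(l+1)}=\frac{k}{k-2}.
\end{equation}
In the same way, \eqref{lamperti} with $n=1$ gives $E^F_{t,k}[r_1]\le\frac{k(k-1)}{(k-2)(k+1)}\,r(t,k)$. Since $S_1\ge k+1$, the process $\frac{S_n}{S_n-2}\,r_n$ is a supermartingale. In particular $r_n$ converges almost surely to some $r_\infty$.

We next show that $r_\infty$ is constant. The probability under $P^F_{t,k}$ that the first step equals $1$ is
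\[
U(t,k)=\frac{b_1}{F(t,k)}\int_0^\infty ke^{-k\tau}F(t+\tau,k+1)\,\dd\tau .
\]
Integrate by parts, use $|\partial_tF|\le2F+f$, and apply \eqref{firstjump} to $2F+f$. This gives
\[
|U-b_1r|\le\frac{2+f/F}{k}.
\]
The martingale $(f/F)(T_n,S_n)$ is bounded almost surely and in $L^1$, while $S_n\ge n$. So $U(T_n,S_n)-b_1r_n\to0$ almost surely and in $L^1$. As $U\le1$, we get $r_n\to r_\infty$ in $L^1$. By the law of large numbers for bounded martingale differences, the asymptotic frequency of unit steps is $b_1r_\infty$. This frequency is a tail variable that is unchanged by translations of time. By (M2) and \eqref{mixture}, it equals a constant $b_1s$ that does not depend on $t$, $k$ or $F$.

The first inequality in \eqref{har} now follows from the supermartingale property. By \eqref{timereg},
\[
|H(T_n+D_n,S_n)-H(T_n,S_n)|\le(e^{2D_n}-1)\,G(T_n,S_n).
\]
Insert this in \eqref{lamperti}, use \eqref{delay} for $G$, and let $n\to\infty$. This gives the second inequality.

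The martingale $(G/H)(u,K_u)$ converges under $P^H$. So there is a sequence of points $(t,k)$ with $k\to\infty$ along which $G/H$ is bounded. With the second inequality, this excludes $s=0$. Finally, $\partial_tH=-\cL H$ gives $\sum_ib_iH(t,k+i)\le H(t,k)+2G(t,k)/k$, first for almost every $t$ and then for every $t$ by Fatou's lemma. Along the same sequence, the first inequality yields $b(s)\le1$.
\end{proof}

Replacing $b_i$ by $b_is^i$ and $c$ by $s^{-k}c$ does not change the laws $P^c$. In the next two lemmas we may therefore assume that $s=1$ and $b(1)\le1$. Iterating \eqref{har}, we find a numerical constant $C_0$ such that, for $3\le k\le n\le2k$ and $F\in\{G,H\}$,
\begin{equation}\label{har2}
F(t,k)\le C_0F(t,n),\qquad |H(t,n)-H(t,k)|\le C_0\,\frac{n-k}{n}\,G(t,n).
\end{equation}
The weights \eqref{weight} now describe a Markov process, which we call the \emph{free} process. At level $n$ it jumps by $i$ at rate $nb_i$ and is killed at rate $n(1-b(1))$. It is also killed when it explodes.

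We compare one family of the conditioned population with a free process. Fix $(t,k)$. Consider pairs of paths $(K',Y)$ started from $(k,1)$ at time $t$, and put $K=K'+Y$. Define two finite measures on such pairs.
\begin{itemize}
\item Under $\Q$, the path $K$ is distributed as $H(t,k+1)P^H_{t,k+1}$, and each of its jumps is given to $Y$ with probability equal to the current value of $Y/K$.
\item Under $\Q'$, the path $K'$ is distributed as $H(t,k)P^H_{t,k}$, and $Y$ is an independent free process.
\end{itemize}
Up to time $u$, and on the event that $Y$ is alive, these measures have densities $H(u,K_u)$ and $H(u,K'_u)$ with respect to the product of the weights \eqref{weight} of $K'$ and $Y$. Their likelihood ratio is
\[
\Lambda_u:=H(u,K'_u)/H(u,K_u).
\]
Under $\Q$, conditionally on $K$, the ratio $Y/K$ is a bounded martingale. Call its limit $\Delta$. Computing the effect of one jump gives
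\begin{equation}\label{urn}
\E[\Delta\mid K]=\frac1{k+1},\qquad \E[\Delta(1-\Delta)\mid K]=\frac{k}{(k+1)^2}\prod_{j\ge1}\Big(1-\frac{\xi_j^2}{S_j^2}\Big).
\end{equation}
Let $\Omega_0$ be the event that $Y$ lives forever and that $Y/K$ has a limit $\Delta<1/2$. On $\Omega_0$ the path of $\Lambda$ is bounded, by \eqref{har2}. The Lebesgue decomposition along a filtration, together with \eqref{har2}, then gives
\begin{equation}\label{compare}
\Q'=\Lambda_\infty\,\Q\quad\text{and}\quad|\Lambda_\infty-1|\le C_0\,\Delta\,\Gamma\qquad\text{on }\Omega_0 ,
\end{equation}
where $\Gamma:=\lim_u(G/H)(u,K_u)$ is finite $\Q$-almost everywhere.

By (M2) and \eqref{mixture}, the series $\Sigma:=\sum_j\xi_j^2/S_j^2$ is either almost surely infinite under all the laws $P^c_{t,k}$ and $P^H_{t,k}$, or almost surely finite under all of them.

\begin{lemma}\label{spine}
If $\Sigma=\infty$, then \eqref{root} holds with $\eta=1$. Moreover, either $c$ is proportional to a translate of $\partial_tz_t^k$, or $\mu<\infty$ and $c$ is proportional to $c_\bullet$.
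\end{lemma}

\begin{proof}
By \eqref{urn}, $\Delta\in\{0,1\}$ and $\Q(\Delta=0)=\frac{k}{k+1}H(t,k+1)$. By \eqref{compare}, this number is also the $\Q'$-measure of $\Omega_0\cap\{\Delta=0\}$.

Let $y(t)$ be the probability that a free process started from $(t,1)$ lives forever and is $o(K)$, where $K$ is independent with law $P^c_{t,k}$. For a fixed path $Y$, the event $\{Y=o(K)\}$ is a tail event of $K$. By (M2), $y(t)$ does not depend on $k$. Using \eqref{mixture}, the equality just obtained becomes
\[
\int_0^\infty ue^{-2u}\Big(\frac{k}{k+1}\,c(t+u,k+1)-y(t+u)\,c(t+u,k)\Big)\dd u=0,\qquad t\ge0 .
\]
Applying $(2-\partial_t)^2$ shows that the bracket vanishes almost everywhere. After changing $y$ on a null set, we have
\[
c(t,k)=k\,y(t)^{k-1}c(t,1),\qquad 0<y\le1,
\]
and $y$ is locally absolutely continuous. The equation $\partial_tc=-\cL c$ now reads
\[
\dot y=y(1-b(y))=-\psi(y),\qquad \partial_t\log c(t,1)=-\psi'(y)\qquad\text{almost everywhere}.
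\]
If $b(1)<1$, then $y$ grows exponentially, which is impossible. So $b(1)=1$. If $y$ reaches $1$, it stays there, and the second equation gives $\mu=\psi'(1)<\infty$. Then $\psi$ is Lipschitz on $[0,1]$, so $y\equiv1$ and $c$ is proportional to $c_\bullet$. Otherwise $y$ never reaches $1$. In that case the integral in \eqref{root} diverges, $y$ is a translate of $z$, and $c(t,1)$ is proportional to $\dot y(t)$.
\end{proof}

\begin{lemma}\label{spread}
If $\Sigma<\infty$, then \eqref{root} holds with $\eta=1$ and $\mu<\infty$, and $c$ is proportional to a translate of $\varrho$.
\end{lemma}

\begin{proof}
\emph{Step 1: one family behaves like a free process.} Under $P^H_{0,1}$, give a different colour to each of the $K_t$ individuals present at time $t$. Give each later jump to the colour of a uniformly chosen individual. The limiting proportions $\Delta_1,\ldots,\Delta_{K_t}$ of the colours add up to $1$. By \eqref{urn},
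\[
\E\Big[1-\sum_i\Delta_i^2\,\Big|\,K\Big]=\Big(1-\frac1{K_t}\Big)\prod_{j:\,T_j>t}\Big(1-\frac{\xi_j^2}{S_j^2}\Big)\underset{t\to\infty}{\longrightarrow}1 .
\]
So $\max_i\Delta_i$ is positive and tends to $0$ in probability, whereas $\Gamma$ does not depend on $t$. By the Markov property and symmetry, there is a starting point $(t,k)$ for which the event
\[
B:=\Omega_0\cap\{\Delta>0,\ C_0\Delta\Gamma<1,\ \Sigma<\infty\}
\]
has positive $\Q$-measure. By \eqref{compare}, $\Q'(B)>0$.

The free process thus lives forever with positive probability, and so $b(1)=1$. Its steps are independent with law $(b_i)$. On $B$, the ratio of a step of $Y$ to the current value of $Y$ tends to $0$. By Kesten's theorem \cite{Ke}, i.i.d.\ positive variables with infinite mean satisfy $\limsup\xi_n/(\xi_1+\cdots+\xi_{n-1})=\infty$ almost surely. Hence $\mu=\sum_iib_i<\infty$, and \eqref{root} holds.

Consequently, on $B$ both $Y_u/n_u$ and $K_u/n_u$ have limits in $(0,\infty)$. This holds almost everywhere for $\Q'$, and so for $\Q$. By \eqref{mixture} and (M2), there is $v\in\R$ such that $K_u/n_u\to e^{\mu v}$ almost surely under every $P^c_{t,k}$.

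\emph{Step 2: identification of $c$.} Fix $L>1$. Since $\zeta$ is unbounded, we can choose $L'$ with $P_{0,1}(L<\zeta<L')>0$. We have
\[
G(0,1)\ge E_{0,1}\big[G(u,K_u);\,Ln_u\le K_u\le L'n_u\big].
\]
With the first inequality in \eqref{har2}, this shows that $G(u,k)$ is bounded for large $u$ and $n_u/L\le k\le Ln_u$. By the second inequality in \eqref{har2} and the Arzel\`a--Ascoli theorem, there is a sequence $u_j\to\infty$ along which $H(u_j,\lceil xn_{u_j}\rceil)$ converges to a continuous function $\chi(x)$, locally uniformly in $x>0$.

Let $\varphi$ be continuous with compact support in $(0,\infty)$. Pass to the limit in
\[
H(t,k)\,E^H_{t,k}\big[\varphi(K_{u_j}/n_{u_j})\big]=E_{t,k}\big[\varphi(K_{u_j}/n_{u_j})\,H(u_j,K_{u_j})\big].
\]
By \eqref{mixture} and Step 1, we obtain
\[
\int_0^\infty ue^{-2u}\,c(t+u,k)\,\varphi(e^{\mu(v+u)})\,\dd u=E_{t,k}[\varphi(\zeta)\chi(\zeta)].
\]
All the functions involved are continuous. Hence, for $u>0$, $t\ge0$ and $k\ge1$,
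\[
ue^{-2u}\,c(t+u,k)=\chi(e^{\mu(v+u)})\,\varrho(t+u+v,k).
\]
So $c$ is proportional to $\varrho(\cdot+v,\cdot)$ on $[u,\infty)\times\N$ for every $u>0$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain1}]
The function $c_\circ$ is minimal by Lemma \ref{support}. Undo the normalisation $s=1$ in Lemmas \ref{spine} and \ref{spread}. If there is any other minimal function, then \eqref{root} holds with $\eta=s$, and that function is proportional to $c_\bullet$, to a translate of $c_*$, or to a translate of $\partial_tz_t^k$. Assume \eqref{root}. We must decide which of these candidates are minimal.

Distinct translates of $c_*$ are not proportional, because $c_*(\cdot,k)$ is integrable on $\R$. If $\mu<\infty$, then \eqref{zeta} gives $\partial_tz_t^k=\mu\eta^kE_{t,k}[\zeta e^{-\zeta}]$. This is a continuous mixture of translates of $c_*$, so it is not minimal. The same holds for its translates.

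The harmonic function $\eta^k$ is not a linear combination of $c_\circ$ and $c_\bullet$. By (M1), some translate of $c_*$ is minimal. A harmonic minorant of $c_*$ on a time half-line extends uniquely to a harmonic minorant on $\R$. Hence all the translates are minimal.

Finally let $\mu<\infty$. We have
\begin{equation}\label{mean}
\int_\R c_*(t+u,k)\,e^{\mu u}\,\dd u=\eta^kE_{t,k}[\zeta]=c_\bullet(t,k)\,E_{0,1}[\zeta].
\end{equation}
So $c_\bullet$ is not minimal if $E_{0,1}[\zeta]<\infty$. Conversely, suppose that $c_\bullet$ is not minimal. Its representation cannot charge $c_\circ$, since $c_\bullet(t,1)\to0$. Thus $c_\bullet=\int c_*(\cdot+u,\cdot)\,m(\dd u)$. A translation of time by $v$ multiplies $c_\bullet$ by $e^{-\mu v}$. The uniqueness in (M1) then forces $m(\dd u)=Ce^{\mu u}\dd u$, and \eqref{mean} gives $E_{0,1}[\zeta]<\infty$.

By \eqref{mean} again, $E_{0,1}[\zeta]<\infty$ holds exactly when the martingale $e^{-\mu t}K_t$ is uniformly integrable. By the Kesten--Stigum theorem \cite[Section III.7]{AN}, this is equivalent to $\sum_ib_i\eta^i\,i\log i<\infty$.
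\end{proof}

\subsection{Application to branching populations and their lineages}\label{application}

We now take $\gamma$ and $b_i$ from \eqref{psi}.

\begin{lemma}\label{taylor}
Assume \eqref{grey}. If some $b_i$ is infinite, the harmonic functions of $X$ are $\alpha_0+\alpha_1e^{\gamma t}x$ with $\alpha_0,\alpha_1\ge0$. Otherwise they are exactly the everywhere finite functions
\begin{equation}\label{expansion}
h(t,x)=\alpha_0+\sum_{k\ge1}c(t,k)\,\frac{x^k}{k!},
\end{equation}
where $\alpha_0\ge0$ and $c$ is harmonic in the sense of Section \ref{general}.
\end{lemma}

\begin{proof}
Let $h$ be harmonic. Then $h(t,0)$ is a constant $\alpha_0$. For $u>t$, the compound Poisson representation gives
\[
e^{xv_{u-t}(\infty)}h(t,x)=\sum_{k\ge0}\frac{x^k}{k!}\int h(u,y)\,\ell_{u-t}^{*k}(\dd y),\qquad x\ge0 .
\]
Hence $h(t,\cdot)$ extends to an entire function. As $u\to\infty$, the left-hand side converges to it locally uniformly in $\mathbb C$. So its Taylor coefficients $c(t,k)$ are non-negative.

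Differentiate \eqref{cumulant} $n$ times in $q$ and let $q\downarrow0$. This gives the usual moment formula
\[
\E\Big[\frac{X_t(x)^n}{n!}\Big]=\sum_{k=1}^n\frac{x^k}{k!}\,p_t(k,n)
\]
when $b_1,\ldots,b_{n-1}$ are finite, and $\E[X_t(x)^n]=\infty$ for $t,x>0$ otherwise. If all the $b_i$ are finite, Tonelli's theorem shows that \eqref{expansion} is harmonic for $X$ if and only if $c$ is harmonic. If $i$ is the first index with $b_i=\infty$, then $c(\cdot,n)=0$ for $n>i$. In that case $c$ is harmonic for the weights $(b_1,\ldots,b_{i-1},1,1,\ldots)$, and Lemma \ref{support} applies.
\end{proof}

If $h'\le h$ are harmonic, then so is $h-h'$, and hence $c'\le c$. Therefore the minimal harmonic functions of $X$ are the constants and the finite images of the minimal functions $c$. Representations as mixtures carry over, and so does their uniqueness.

\subsection*{Proof of Theorem \ref{critical}}
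If some $b_i$ is infinite, then $\Theta=\emptyset$ and Lemma \ref{taylor} gives the result. Otherwise we apply Theorem \ref{chain0}, with $a=2\theta/m_2$ and $\beta=2\theta m_3/(3m_2^2)$, and set $h_\theta(x)=\sum_kc_\theta(k)x^k/k!$. In the Bessel series $\sqrt y\,I_1(2\sqrt y)=\sum_{k\ge1}y^k/(k!(k-1)!)$, the ratio of consecutive terms is $y/(k(k+1))$. So the share of the terms with $|k/\sqrt y-1|>\varepsilon$ is exponentially small in $\sqrt y$. It follows that, as $x\to\infty$,
\[
\sum_{k\ge1}\frac{k^{-\beta}(ax)^k}{k!\,(k-1)!}\sim(ax)^{\frac{1-\beta}{2}}I_1(2\sqrt{ax})\sim Cx^{\frac14-\frac\beta2}e^{2\sqrt{ax}}=C\omega_\theta(x).
\]
Thus $h_\theta$ is entire and $h_\theta\sim C\omega_\theta$. Up to a finite term coming from $\sigma$, the series \eqref{series} equals
\[
\int_0^\infty\sum_{i\ge1}\frac{i^{-\beta}a^ix^{i+1}}{(i+1)!\,i!}\;\pi(\dd x).
\]
The integrand is $O(x^2)$ at $0$, and by the same estimate it is equivalent to $C\omega_\theta(x)$ at infinity. So \eqref{series} holds if and only if $\theta\in\Theta$.\qed

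\subsection*{Proof of Theorem \ref{subcritical}}
If some $b_i$ is infinite, then \eqref{root} fails and Lemma \ref{taylor} gives the result. Otherwise we compute the images under \eqref{expansion} of the functions in Theorem \ref{chain1}. The images of $c_\circ$, $c_\bullet$ and $\partial_tz_t^k$ are $e^{\gamma t}x$, $\eta xe^{\eta x-\mu t}$ and $|\psi(z_t)|xe^{xz_t}$.

If $\mu<\infty$, let $Z$ be the compound Poisson process with rate $\eta$ whose jumps have the law of $\zeta$ under $P_{0,1}$. By \eqref{zeta}, it has the Laplace transform announced in Section \ref{results}. Conditioning on the number of jumps gives
\[
\mu e^{\mu t}\rho_x(e^{\mu t})=e^{-\eta x}\sum_{k\ge1}\frac{(\eta x)^k}{k!}\,\varrho(t,k),
\]
and the series converges uniformly in $t$ because $\varrho\le\gamma k$. So the image of $c_*$ is $\mu h_*$.

Finally, $\sum_i\frac{(\eta x)^{i+1}}{(i+1)!}\,i\log i$ is of order $x\log x\,e^{\eta x}$ as $x\to\infty$. Hence the two $L\log L$ conditions agree. The last assertion of the theorem is (M1).\qed

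\begin{remark}
Theorems \ref{chain0} and \ref{chain1} also give the boundary of every critical or subcritical Galton--Watson process in continuous time. Suppose that each individual is replaced by $j$ individuals at rate $q_j$, with $q_j>0$ for some $j\ge2$. Take $\psi(z)=\sum_jq_j((1+z)^j-1-z)$. The proof of Lemma \ref{taylor} then applies with $\binom xk$ in place of $x^k/k!$, the Poisson number of surviving families being replaced by a binomial one.
\end{remark}

\subsection*{Proof of Corollary \ref{eternal}}
Let $h(t,x)=\nu_{-t}((0,x))$. By \eqref{dual}, for $t\le u$,
\[
\nu_{-u}\hat P_{u-t}((0,x))=\int\PP(y<X_{u-t}(x))\,\nu_{-u}(\dd y)=\E[h(u,X_{u-t}(x))].
\]
So $(\nu_t)$ is an eternal law if and only if $h$ is harmonic. By Lemma \ref{taylor}, every harmonic function is continuous and non-decreasing in $x$. Hence every harmonic function that vanishes at $0$ arises in this way. For the last assertion, apply Theorem \ref{critical} to $h(t,x)=e^{-\theta t}\nu((0,x))$.\qed

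\subsection*{Proof of Theorem \ref{lineage}}
The argument is close in spirit to the use of generating functions in \cite{AR,Ma}. Put $\Phi(t,q):=\E[\hat h(t,\mathbf e_q)]$ and $v_u:=v_u(\lambda)$. By \eqref{dual}, the relation $\hat h(t,\cdot)=\hat P_{u-t}\hat h(u,\cdot)$ implies
\begin{equation}\label{Phi}
\Phi(t,q)=\Phi(u,v_{u-t}(q)).
\end{equation}
In particular, the measures $v_ue^{-v_uy}\hat h(u,y)\,\dd y$ all have the finite mass $\Phi(0,\lambda)$. Let $M_u$ be the image of this measure under $y\mapsto\Psi(v_u)y$. Let $M$ be a weak limit point of $M_u$ on $[0,\infty]$ as $u\to\infty$.

Fix $t$ and $q>v_t$, and put $r:=t+A(q)>0$. For large $u$ we have $v_{u-t}(q)=v_{u-r}$, so \eqref{Phi} gives
\[
\Phi(t,q)=\frac{v_{u-r}}{v_u}\int\exp\Big(-\theta\,\frac{v_{u-r}-v_u}{\Psi(v_u)}\Big)M_u(\dd\theta).
\]
The logarithmic derivatives in $u$ of $v_u$ and of $\Psi(v_u)$ both tend to $-\gamma$. Hence
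\[
\frac{v_{u-r}}{v_u}\to e^{\gamma r},\qquad \frac{v_{u-r}-v_u}{\Psi(v_u)}=\int_0^r\frac{\Psi(v_{u-y})}{\Psi(v_u)}\,\dd y\to\int_0^re^{\gamma y}\,\dd y>0 .
\]
The integrand therefore converges uniformly in $\theta\in[0,\infty]$, and
\[
\Phi(t,q)=e^{\gamma r}\int_{[0,\infty)}\exp\Big(-\theta\int_0^re^{\gamma y}\,\dd y\Big)M(\dd\theta).
\]
If $\gamma=0$, the integrand is $e^{-\theta t}e^{-\theta A(q)}$. If $\gamma>0$, then $e^{\gamma r}=e^{\gamma t}\kappa(q)$, and we substitute $w=\theta/\gamma$. In both cases, \eqref{transforms} and the uniqueness of Laplace transforms give the stated representation, and show that $m$ is unique.

Conversely, let $\hat h$ have that representation. By \eqref{transforms}, $\Phi(t,q)$ is a function of $t+A(q)$ and is finite for $q\ge v_t$. Since $A(v_{u-t}(q))=A(q)-(u-t)$, identity \eqref{Phi} holds. By \eqref{dual}, the functions $\hat h(t,\cdot)$ and $\hat P_{u-t}\hat h(u,\cdot)$ then have the same Laplace transform.\qed

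\end{document}
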